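\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\LA}{\mathcal{A}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\LD}{\mathcal{D}}
\newcommand{\LI}{\mathcal{I}}
\newcommand{\LJ}{\mathcal{J}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Conformal covariance and multifractal exponents\\ at the spin quantum Hall transition}
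\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\SU(2)$ Chalker--Coddington network is the standard model of the spin quantum Hall transition. We prove that the averaged Gram determinants of its critical wave functions have conformally covariant scaling limits, for any number of marked points and any number of links at each point. A group of $n$ links has scaling dimension $(4n^2-1)/12$. Thus these observables are conformally covariant although their exponents violate generalized parabolicity.
\end{abstract}

\section{Introduction}

The quantum Hall transitions are critical points of disordered quantum systems in the plane. By analogy with classical critical points, disorder averages at these transitions have long been expected to be conformally covariant in the scaling limit; see the survey~\cite{EM}. This expectation has recently been disputed, for the following reason.

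Critical wave functions are multifractal. Their local observables are labelled by sequences $\lambda=(q_1,\ldots,q_n)$, and each has its own scaling dimension $x_\lambda$~\cite{GMZ}. Field-theoretic arguments~\cite{BWZ,KCGM,PG} indicate that local conformal invariance, together with a fusion rule for these observables, forces $x_\lambda$ to be quadratic in $\lambda$. This property is called generalized parabolicity. For the spin quantum Hall transition it reads
\begin{equation}\label{eqn::parabolic}
x_\lambda=b\sum_{j=1}^n q_j(4j-1-q_j)\qquad\text{for some constant }b.
\end{equation}
The sequence $\lambda=(1,\ldots,1)$ of length $n$ corresponds to a determinant of wave functions at $n$ nearby points. Writing $x_n$ for its dimension, we see that~\eqref{eqn::parabolic} gives $x_n=n^2x_1$.

The spin quantum Hall transition is special because some of its averages can be expressed through bond percolation. This was discovered by Gruzberg, Ludwig and Read~\cite{GLR} for the density of states and the mean conductance; see also~\cite{BCC,CardyGraphs}. Cardy~\cite{Cardy} used it to predict a conformally invariant formula for the mean conductance, and it was extended to products of up to three Green's functions in~\cite{MEM}. Karcher, Gruzberg and Mirlin~\cite{KGM} related determinants of higher order to several percolation hulls. From this relation, supported by simulations, they obtained
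\begin{equation}\label{eqn::xn}
x_n=\frac{4n^2-1}{12}.
\end{equation}
As~\eqref{eqn::xn} contradicts~\eqref{eqn::parabolic}, they concluded that the transition is not described by a theory with local conformal invariance.

In this article, we prove~\eqref{eqn::xn} for every $n$. We also prove that the determinants carrying these exponents have scaling limits, jointly at any number of points, and that the limits are covariant under all conformal maps between smooth Jordan domains.

\subsection{Network model}

We use the $\SU(2)$ version~\cite{KHAC} of the Chalker--Coddington network~\cite{CC}. Colour the faces of $\Z^2$ like a chessboard, and orient each edge so that it has a black face on its left. Vertices are called \emph{nodes} and oriented edges are called \emph{links}. Each node has two incoming links $e_1,e_2$ and two outgoing links $e_1',e_2'$, labelled so that going from $e_i$ to $e_i'$ is a left turn.

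Attach to the links independent Haar distributed matrices $g_e\in\SU(2)$, and write $\E$ for the expectation. Fix an angle $\theta$ and a finite set $V$ of nodes. A \emph{wave} in $V$ assigns a vector $\psi(e)\in\C^2$ to each link adjacent to $V$, in such a way that at each node of $V$,
\begin{equation}\label{eqn::wave}
\psi(e_1')=g_{e_1'}\big(\cos\theta\,\psi(e_1)+\sin\theta\,\psi(e_2)\big),\qquad
\psi(e_2')=g_{e_2'}\big(-\sin\theta\,\psi(e_1)+\cos\theta\,\psi(e_2)\big).
\end{equation}
These are the stationary states at energy zero. The transition takes place at $\theta=\pi/4$.

Links that enter or leave $V$ are called incoming or outgoing \emph{leads}. Almost surely, the values on the incoming leads $\ell$ can be prescribed freely and determine the wave. We write $\psi(e)=\sum_\ell\Psi(e,\ell)\psi(\ell)$, where $\Psi(e,\ell)$ is a $2\times2$ matrix. For a set $F$ of $n$ links with tails in $V$, define
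\begin{equation}\label{eqn::gram}
\LD_F(V)=\det\Big(\sum_{\ell}\Psi(e,\ell)\Psi(f,\ell)^*\Big)_{e,f\in F}^{1/2},
\end{equation}
where the determinant has size $2n$. When $n=1$, this is the local density of states. In general, $\LD_F(V)$ is a sum of Slater determinants of scattering states (see~\eqref{eqn::binet}), and it is the observable with $\lambda=(1,\ldots,1)$.

We say that $F$ is \emph{sparse} if its $n$ links are at mutual distances at least $100n^2$. A \emph{smooth domain} is the interior of a smooth Jordan curve, and $\U$ is the unit disc. For a domain $\Omega$ and a point $z$, let $\Omega^\delta=\{x\in\Z^2:\delta x\in\Omega\}$ and let $z^\delta$ be a point of $2\Z^2$ closest to $z/\delta$. We normalize by
\[w_F(\delta)=\E\big[\LD_F(\U^\delta)\big].\]

\begin{theorem}\label{thm::main}
Let $\theta=\pi/4$ and define $x_n$ by~\eqref{eqn::xn}. Fix a smooth domain $\Omega$, distinct points $z_1,\ldots,z_k\in\Omega$, and sparse sets $F_1,\ldots,F_k$ with $n_1,\ldots,n_k\ge1$ links. Let $F^\delta=\bigcup_i(z_i^\delta+F_i)$. Then the limit
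\begin{equation}\label{eqn::limit}
\Phi_{n_1,\ldots,n_k}(\Omega;z_1,\ldots,z_k)=\lim_{\delta\to0}\frac{\E[\LD_{F^\delta}(\Omega^\delta)]}{w_{F_1}(\delta)\cdots w_{F_k}(\delta)}
\end{equation}
exists in $(0,\infty)$ and depends on the sets $F_i$ only through their cardinalities. For every conformal map $\varphi$ from $\Omega$ onto a smooth domain,
\begin{equation}\label{eqn::cov}
\Phi_{n_1,\ldots,n_k}(\Omega;z_1,\ldots,z_k)=\prod_{i=1}^k|\varphi'(z_i)|^{x_{n_i}}\times\Phi_{n_1,\ldots,n_k}(\varphi(\Omega);\varphi(z_1),\ldots,\varphi(z_k)).
\end{equation}
Moreover, for every sparse set $F$ with $n$ links,
\begin{equation}\label{eqn::exponent}
w_F(\delta)=\delta^{x_n+o(1)}\qquad\text{as }\delta\to0.
\end{equation}
\end{theorem}

For $k=1$, the limit is a power of the conformal radius:
\[\Phi_n(\Omega;z)=\CR(\Omega;z)^{-(4n^2-1)/12}.\]
In particular, the mean local density of states has the profile $\CR(\Omega;z)^{-1/4}$. Since $x_1=1/4$ and $x_2=5/4$, no constant $b$ satisfies~\eqref{eqn::parabolic}.

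There is a similar statement for transport. Let $D$ be a smooth domain with $\overline D\subset\Omega$. In the network on $\Omega^\delta\setminus D^\delta$, let $t$ be the block of $\Psi$ from the incoming leads along $\partial D$ to the outgoing leads along $\partial\Omega$. The eigenvalues of $tt^*$ come in equal pairs. Choosing one from each pair gives the transmission eigenvalues $T_1,T_2,\ldots$.

\begin{corollary}\label{cor::transport}
Let $\theta=\pi/4$. For every $n\ge1$, the average $\E\big[\sum_{j_1<\cdots<j_n}T_{j_1}\cdots T_{j_n}\big]$ has a finite limit as $\delta\to0$. The limit is the same for $(\Omega,D)$ and $(\varphi(\Omega),\varphi(D))$, for every $\varphi$ as in Theorem~\ref{thm::main}.
\end{corollary}

The case $n=1$ is the conformal invariance of the mean conductance.

\subsection{An exact formula for averaged determinants}

We now describe the classical counterpart of the network. Independently at each node, let both incoming links turn left with probability $\cos^2\theta$, and both turn right otherwise. We write $\PP$ for this law. The links adjacent to $V$ split into closed loops and \emph{open trajectories}, which run from an incoming lead to an outgoing lead.

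Right turns at a node join the two black faces at that node, and left turns join the two white faces. Hence the trajectories are the interfaces of bond percolation on the square lattice formed by the black faces. This percolation is critical when $\theta=\pi/4$.

\begin{proposition}\label{prop::identity}
For every $\theta$, every finite set $V$ and every set $F$ of links with tails in $V$,
\begin{equation}\label{eqn::identity}
\E[\LD_F(V)]=\PP[\text{the links of $F$ lie on pairwise distinct open trajectories of $V$}].
\end{equation}
\end{proposition}

For a single link, this is a form of the correspondence in~\cite{GLR,BCC}. The idea that determinants of order $n$ detect $n$ distinct hulls is due to~\cite{KGM}. Our proof treats all $n$ at once and uses neither supersymmetry nor path expansions. It rests on the fact that $|x|^{-2}$ is harmonic in $\mathbb R^4\setminus\{0\}$.

\subsection{From Proposition~\ref{prop::identity} to Theorem~\ref{thm::main}}

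The event in~\eqref{eqn::identity} requires $2n_i$ alternating arms around each point $z_i$, so its probability tends to zero. The main step is to show that replacing each $F_i$ by a small disc, both in the numerator and in the denominator, hardly changes the ratio~\eqref{eqn::limit}. After this replacement, the scaling limit of percolation applies.

Ratio limits of this type were obtained by coupling arguments in~\cite{GPS,DGLZ}. They were turned into covariance statements in~\cite{GPS,Camia} and~\cite[Appendix~A]{FW}, and we follow the last reference to identify the covariance exponent. In place of a coupling, we exchange parts of two independent configurations. This argument is insensitive to the number of arms and to the presence of other marked points.

\begin{remark}
Theorem~\ref{thm::main} and Corollary~\ref{cor::transport} use the convergence of the loops of critical bond percolation on $\Z^2$ to $\mathrm{CLE}_6$, which we take from the recent preprint~\cite{OAI}. Proposition~\ref{prop::identity} does not use it.

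Our results concern averages of the determinants~\eqref{eqn::gram}. We do not prove conformal invariance of the full law of the wave functions. Nor do we treat general powers and products of determinants, which enter the fusion rule assumed in the derivation of~\eqref{eqn::parabolic}.
\end{remark}

\paragraph*{Outline.}
Section~\ref{sec::quantum} contains the proof of Proposition~\ref{prop::identity}. Section~\ref{sec::perco} contains the proofs of Theorem~\ref{thm::main} and Corollary~\ref{cor::transport}, apart from one percolation lemma, which is postponed to Appendix~\ref{app}.

\section{Quantum networks and proof of Proposition~\ref{prop::identity}}\label{sec::quantum}

We will modify the network during the proof, so we work with a larger class.

\paragraph*{Networks.}
A network is a finite set of nodes, each with incoming links $e_1,e_2$, outgoing links $e_1',e_2'$ and its own angle $\theta_v$. A link is \emph{internal} if it has a tail and a head, which we require to be distinct. It is an incoming lead if it has only a head, and an outgoing lead if it has only a tail. Waves are defined by~\eqref{eqn::wave}. In the classical model, the node $v$ sends $e_i$ to $e_i'$ for $i=1,2$ with probability $\cos^2\theta_v$, and uses the other pairing otherwise.

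\emph{Cutting} an internal link $e$ replaces it by an outgoing lead $e^-$, which keeps the matrix $g_e$, and an incoming lead $e^+$.

\paragraph*{Scattering states.}
Given the values on the incoming leads, \eqref{eqn::wave} is a square linear system. Its determinant is real analytic in $(g_e)$. When all $g_e$ equal $\mathrm{diag}(u,\bar u)$, the determinant is $|\det(1-uO)|^2$ for a fixed real matrix $O$, so it does not vanish identically. Thus $\Psi$ is almost surely well defined. Each node conserves $\sum|\psi|^2$, so the block of $\Psi$ from incoming to outgoing leads is unitary.

\medbreak
Let $F$ be a set of $n$ links that have tails, and let $I$ be a set of $n$ incoming leads. Put
\[Z(F,I)=\det\big(\Psi(e,\ell)\big)_{e\in F,\,\ell\in I}.\]
The blocks have size two, so the orderings of $F$ and $I$ do not matter. Let $\{I\to F\}$ be the event that each of the $n$ trajectories starting in $I$ contains exactly one link of $F$. We will show that
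\begin{equation}\label{eqn::minor}
\E[Z(F,I)]=\PP[I\to F].
\end{equation}
This follows at once from the next two lemmas.

\begin{lemma}\label{lem::cut}
Neither side of~\eqref{eqn::minor} changes if we cut an internal link $e\in F$ and replace $e$ by $e^-$ in $F$.
\end{lemma}

\begin{lemma}\label{lem::leads}
The identity~\eqref{eqn::minor} holds when $F$ consists of outgoing leads.
\end{lemma}

We collect two facts about quaternions in Section~\ref{subsec::quat}, prove the lemmas in Sections~\ref{subsec::cut} and~\ref{subsec::leads}, and conclude in Section~\ref{subsec::conclude}.

\subsection{Preliminaries on quaternions}\label{subsec::quat}

Let $\HH\cong\mathbb R^4$ be the real span of $\SU(2)$. This is the algebra of quaternions. Its unit sphere is $\SU(2)$, and $\det x=|x|^2$ for $x\in\HH$. All blocks $\Psi(e,\ell)$ belong to $\HH$. Recall that a square matrix with blocks in $\HH$ has nonnegative determinant.

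\begin{lemma}
Let $X$ be an $n\times m$ matrix with blocks in $\HH$, and let $X_I$ be the submatrix formed by the block columns in $I$. Then
\begin{equation}\label{eqn::binet}
\det(XX^*)^{1/2}=\sum_{|I|=n}\det X_I.
\end{equation}
\end{lemma}
\begin{proof}
Let $J_m$ be block diagonal with $m$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $X^*=J_mX^TJ_n^{-1}$, so $\det(XX^*)=\mathrm{Pf}(XJ_mX^T)^2$. The antisymmetric matrix $XJ_mX^T$ represents the bivector $\sum_\ell u_\ell\wedge v_\ell$, where $u_\ell,v_\ell$ are the two columns of the $\ell$-th block column. Taking the $n$-th exterior power shows that its Pfaffian is the right-hand side of~\eqref{eqn::binet}, which is nonnegative.
\end{proof}

\begin{lemma}
Let $g$ be Haar distributed in $\SU(2)$, and let $\rho\in\HH$ with $|\rho|\le1$. Then
\begin{equation}\label{eqn::newton}
\E\left[\frac{1}{|1-g\rho|^2}\right]=1,\qquad \E\left[\frac{g}{|1-g\rho|^2}\right]=\frac{\rho^*}{2}.
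\end{equation}
\end{lemma}
\begin{proof}
Put $x=\rho^*$, so that $|1-g\rho|=|g-x|$. Both expectations are harmonic functions of $x$ in the open unit ball of $\mathbb R^4$. The first is radial, so it equals its value $1$ at the origin. The second commutes with rotations, so it has the form $h(|x|)x$, and harmonicity in the ball forces $h$ to be constant. Its linear term at the origin is $\E[2\langle g,x\rangle g]=x/2$. The case $|x|=1$ follows by dominated convergence: we have $|g-tx|\ge|g-x|/2$ for $0\le t\le1$, and $|g-x|^{-2}$ is integrable on the three-sphere.
\end{proof}

\subsection{Proof of Lemma~\ref{lem::cut}}\label{subsec::cut}

\begin{proof}[Proof of Lemma~\ref{lem::cut}]
The event $\{I\to F\}$ says that, going backwards from any link of $F$, one reaches $I$ without meeting $F$ again. Cutting $e$ does not affect this.

Let $\Psi_0$ and $Z_0$ refer to the cut network. Write $\Psi_0(e^-,e^+)=g_e\rho$. Then $\rho$ does not depend on $g_e$, and $|\rho|\le1$ by unitarity. A wave of the original network is a wave of the cut network with $\psi(e^+)=\psi(e^-)$. Hence, for $\ell\in I$ and $f\in F\setminus\{e\}$,
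\[\Psi(e,\ell)=(1-g_e\rho)^{-1}\Psi_0(e^-,\ell),\qquad \Psi(f,\ell)=\Psi_0(f,\ell)+\Psi_0(f,e^+)\Psi(e,\ell).\]
Row operations give $Z=Z_0/|1-g_e\rho|^2$. Since $\det g_e=1$, the numerator does not depend on $g_e$. The first identity in~\eqref{eqn::newton} now gives $\E[Z]=\E[Z_0]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem::leads}}\label{subsec::leads}

\begin{proof}[Proof of Lemma~\ref{lem::leads}]
Call a node \emph{resolved} if $\cos\theta_v\sin\theta_v=0$. Such a node does not mix its two inputs. We argue by induction on the number of unresolved nodes. Note that $0\le Z\le1$ by unitarity.

Follow each lead of $F$ backwards through resolved nodes. Suppose that all these paths end at incoming leads. Then both sides of~\eqref{eqn::minor} equal $1$ if the leads reached form the set $I$, and both equal $0$ otherwise. This covers the base case.

Otherwise, the path from some $f\in F$ reaches an unresolved node $v$. We may assume that it does so through the outgoing link $e_1'$, because exchanging the indices $1$ and $2$ only changes the sign of $\theta_v$. Write $Z(\theta)$ for $Z(F,I)$ as a function of $\theta=\theta_v$, and put $c=\cos\theta$, $s=\sin\theta$. It suffices to prove
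\begin{equation}\label{eqn::resolve}
\E[Z(\theta)]=c^2\,\E[Z(0)]+s^2\,\E[Z(\pi/2)],
\end{equation}
since $\PP[I\to F]$ satisfies the same relation by definition.

Let $g=g_{e_2'}$. We claim that, with the other matrices fixed, \emph{the average of $Z(\theta)$ over $g$ is a quadratic form in $(c,s)$}.

Suppose first that $e_2'$ is internal, and cut it. In the cut network, consider the block rows of $\Psi$ restricted to the columns $I\cup\{e_2'^{\,+}\}$, with $e_2'^{\,+}$ placed last. Let $A$ and $B$ be the block rows of $e_1$ and $e_2$, and let $Y$ consist of the block rows of $F\setminus\{f\}$. Whatever leaves $v$ now goes directly to $f$ or to $e_2'^{\,-}$. Therefore $A$, $B$ and $Y$ depend on neither $\theta$ nor $g$. Set
\[p=cA+sB,\qquad q=-sA+cB,\qquad R=(0\ \cdots\ 0\ \,1_2).\]
The block row of $f$ is $p$, up to a left factor in $\SU(2)$, and the block row of $e_2'^{\,-}$ is $gq$. Let $\rho$ be the last block of $q$. It is linear in $(c,s)$ and satisfies $|\rho|\le1$.

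Restoring the link $e_2'$ amounts to requiring that $R-gq$ annihilates the incoming data. The Schur complement formula gives
\begin{equation}\label{eqn::schur}
Z(\theta)=\frac{1}{|1-g\rho|^2}\det\begin{pmatrix}Y\\p\\R-gq\end{pmatrix}
=\frac{1}{|1-g\rho|^2}\det\begin{pmatrix}Y\\p\\g^*R-q\end{pmatrix}.
\end{equation}
Expand the last determinant in its two bottom rows as $\Delta_0+\Delta_1(g)+\Delta_2$, where the index counts the rows taken from $q$. If $p_i,q_i,A_i,B_i$, for $i=1,2$, are the individual complex rows, then
\begin{equation}\label{eqn::wedge}
p_i\wedge q_i=A_i\wedge B_i.
\end{equation}
The three terms behave as follows.
\begin{itemize}
\item The term $\Delta_0$ does not depend on $g$, because $\det g^*=1$. It is a quadratic form in $(c,s)$, through the rows $p_1,p_2$.
\item The term $\Delta_2$ depends on neither $g$ nor $\theta$, by~\eqref{eqn::wedge}.
\item The term $\Delta_1(g)$ is real linear in $g$. It is a sum of two determinants, each containing $p_1,p_2$ and one row $q_i$. By~\eqref{eqn::wedge}, such a determinant depends on $\theta$ only through $p_{3-i}$. Hence $\Delta_1(g)$ is linear in $(c,s)$.
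\end{itemize}
By~\eqref{eqn::newton}, the average of~\eqref{eqn::schur} over $g$ is
\[\Delta_0+\Delta_1(\rho^*/2)+(c^2+s^2)\Delta_2,\]
which is a quadratic form in $(c,s)$.

Suppose next that $e_2'$ is an outgoing lead. If it is not in $F$, then $Z(\theta)$ depends on $\theta$ only through the two rows of $f$, which are linear in $(c,s)$. If it is in $F$, then $Z(\theta)$ is constant by~\eqref{eqn::wedge}. The claim is proved.

The claim yields
\[\E[Z(\theta)]+\E[Z(-\theta)]=2c^2\,\E[Z(0)]+2s^2\,\E[Z(\pi/2)].\]
Replacing $\theta$ by $-\theta$ is the same as changing the signs of the input $e_2$ and the output $e_2'$ of $v$. These signs can be absorbed in the Haar matrices, except when $e_2$ is an incoming lead. In that case a block column changes sign, which does not affect the determinant. Thus $\E[Z(-\theta)]=\E[Z(\theta)]$, and~\eqref{eqn::resolve} follows.
\end{proof}

\subsection{Summation over the leads}\label{subsec::conclude}

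\begin{proof}[Proof of Proposition~\ref{prop::identity}]
By~\eqref{eqn::binet}, we have $\LD_F(V)=\sum_IZ(F,I)$. The events $\{I\to F\}$ are disjoint, and their union is the event in~\eqref{eqn::identity}. Summing~\eqref{eqn::minor} over $I$ gives the result.
\end{proof}

The same argument applies to a transmission matrix $t$ between two sets of leads. For $u\ge0$, apply~\eqref{eqn::binet} to $X=(1\ \ \sqrt u\,t)$. This gives $\prod_j(1+uT_j)=\sum_{F,I}u^{|F|}Z(F,I)$, where $F$ and $I$ run over subsets of equal size of the two sets. If $N$ is the number of trajectories from the incoming set to the outgoing set, then~\eqref{eqn::minor} gives
\begin{equation}\label{eqn::fcs}
\E\Big[\prod_j(1+uT_j)\Big]=\sum_{m\ge0}(1+u)^m\,\PP[N=m].
\end{equation}

\section{Critical percolation and proof of Theorem~\ref{thm::main}}\label{sec::perco}

From now on $\theta=\pi/4$. We recall known facts in Section~\ref{subsec::pre}, study the relevant events in Section~\ref{subsec::events}, and prove the main results in Section~\ref{subsec::proof}. The notation $f\asymp g$ means that $f/g$ stays between two positive constants.

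\subsection{Preliminaries on percolation}\label{subsec::pre}

\paragraph*{Arm events.}
Let $\Lambda_r=[-r,r]^2\cap\Z^2$. An \emph{outward crossing} of $\Lambda_R\setminus\Lambda_r$ is a piece of trajectory that begins with a link leaving $\Lambda_r$, ends with a link leaving $\Lambda_R$, and in between visits only nodes of $\Lambda_R\setminus\Lambda_r$. Inward crossings are defined in the same way. Let $N(r,R)$ be the number of outward crossings, and set
\[\pi_n(r,R)=\PP[N(r,R)\ge n].\]
A trajectory has a black path on its left and a white path on its right, and it cannot cross a path of either colour. Thus $\{N(r,R)\ge n\}$ is the usual event that the annulus is crossed by $2n$ arms of alternating colours.

We use the following standard consequences of the RSW estimates; see~\cite{Kesten,Nolin} and~\cite[Section~6]{DMT}. Here $n$ is fixed and all radii are large enough.
\begin{itemize}
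\item[(P1)] We have $\pi_n(r,2r)\asymp1$, and $\pi_n(r,R)\asymp\pi_n(r,r')\,\pi_n(r',R)$ for $r\le r'\le R$.
\item[(P2)] For $R\ge2r$, one may require the $2n$ arms to start in prescribed disjoint arcs of length of order $r$, and to continue beyond $\Lambda_R$ along prescribed disjoint corridors of width and length of order $R$. This changes the probability by at most a constant factor.
\item[(P3)] For every $\eps>0$, there is $\eta>0$ such that, with probability at least $1-\eps$, the outer ends of all inward and outward crossings of $\Lambda_{2r}\setminus\Lambda_r$ are at distance at least $\eta r$ from each other and from the corners. The same holds for the inner ends.
\end{itemize}

\paragraph*{Sources.}
A \emph{source} is a set of links with tails in $V$. A set of nodes is regarded as the source formed by all links with tails in that set. Given disjoint sources $S_1,\ldots,S_k$, let $N_i$ be the number of open trajectories of $V$ whose last link in $\bigcup_jS_j$ belongs to $S_i$. For fixed $n_1,\ldots,n_k$, define
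\[\LA(V;S_1,\ldots,S_k)=\{N_i\ge n_i\text{ for all }i\}.\]
When each $S_i$ has exactly $n_i$ links, this is the event in~\eqref{eqn::identity} for $F=\bigcup_iS_i$.

\paragraph*{Scaling limit.}
By~\cite{OAI}, the complete collection of loops of critical bond percolation on the square lattice converges in law to whole-plane $\mathrm{CLE}_6$, in a topology that retains multiplicities and traversals of the loops. This limit is also the scaling limit of critical site percolation on the triangular lattice, which is conformally invariant~\cite{Smirnov,CN} and has $2n$-arm exponent $x_n$~\cite{SW}. We need these results in the following form.

\begin{proposition}\label{prop::scaling}
Let $\Omega$ be a smooth domain, and let $D_1,\ldots,D_k$ be smooth domains whose closures are disjoint subsets of $\Omega$. For $V=\Omega^\delta$ and $S_i=D_i^\delta$, the vector $(N_1,\ldots,N_k)$ converges in law as $\delta\to0$. The limit is not affected by shifting the domains by $O(\delta)$, nor by applying to all of them a conformal map from $\Omega$ onto a smooth domain. For $k=1$, $\Omega=\U$ and $D_1=a\U$,
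\begin{equation}\label{eqn::fn}
f_n(a):=\lim_{\delta\to0}\PP[N_1\ge n]=a^{x_n+o(1)}\qquad\text{as }a\to0.
\end{equation}
\end{proposition}

The passage from loops to crossing numbers is the usual one; compare~\cite[Section~2]{GPS}. A macroscopic piece of trajectory that comes within distance $\eps$ of a smooth curve, and turns back without crossing it, creates three arms in a half-plane. This has probability $\eps^{2+o(1)}$ at each of $O(1/\eps)$ locations. Hence the numbers $N_i$ are, with high probability, stable under small perturbations of the loops and of the boundaries.

Comparing squares with discs, we also obtain from~\eqref{eqn::fn} that
\begin{equation}\label{eqn::squares}
\liminf_{r\to\infty}\pi_n(r,Lr)=L^{-x_n+o(1)},\qquad \limsup_{r\to\infty}\pi_n(r,Lr)=L^{-x_n+o(1)},\qquad\text{as }L\to\infty.
\end{equation}

\subsection{Three lemmas on crossings}\label{subsec::events}

Fix $\Omega$, $z_i$ and $F_i$ as in Theorem~\ref{thm::main}. Choose $d\in(0,1/4)$ such that the squares $z_i+[-2d,2d]^2$ are disjoint and contained in $\Omega$, and put $M=\lfloor d/\delta\rfloor$. We allow two types of sources at $z_i$, each with a size $s_i$.
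\begin{itemize}
\item The \emph{microscopic} source is $z_i^\delta+F_i$. Its size $s_i$ is a large constant depending only on $F_i$.
\item A \emph{mesoscopic} source of size $s_i\le M/2$ is a set of nodes containing $z_i^\delta+\Lambda_{s_i/4}$ and contained in $z_i^\delta+\Lambda_{s_i}$. We assume that $s_i$ exceeds a large constant.
\end{itemize}

\begin{lemma}\label{lem::compare}
Let each $S_i$ be of one of these types, and write $\LA=\LA(\Omega^\delta;S_1,\ldots,S_k)$. Uniformly in small $\delta$ and in the sources,
\begin{equation}\label{eqn::compare}
\PP[\LA]\asymp\prod_{i=1}^k\pi_{n_i}(s_i,M).
\end{equation}
Moreover, centre the boxes at $z_i^\delta$ and let $s_i\le s\le M$. For every event $H$ that depends only on $\Lambda_M\setminus\Lambda_s$,
\begin{equation}\label{eqn::density}
\PP[H\mid\LA]\le C\,\PP[H\mid N(s,M)\ge n_i].
\end{equation}
\end{lemma}
\begin{proof}
The event $\LA$ implies $N(s_i,M)\ge n_i$ around each $z_i^\delta$. These $k$ events are independent, which gives the upper bound in~\eqref{eqn::compare}.

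For the lower bound, use (P1) and (P2) to produce $2n_i$ alternating arms around each $z_i^\delta$. They start from the box of radius $s_i$ in the microscopic case, and of radius $s_i/4$ in the mesoscopic case. Continue them along $k$ disjoint strips, one for each $i$, to a circle surrounding $\overline\Omega$. Group the arms in adjacent pairs, with the black arm on the left when one looks outwards. Each pair bounds a region, which we call a pocket. The strips can be chosen so that the pockets of $z_i$ avoid the other sources.

The base of a pocket has one more outgoing link than incoming links. Hence some trajectory starts at the base and stays in the pocket until it leaves $\Omega^\delta$. For a mesoscopic source, this gives $N_i\ge n_i$.

For a microscopic source, we also prescribe the configuration in $z_i^\delta+\Lambda_{s_i}$, at a constant cost. Some direction makes an angle of at least $n_i^{-2}$ with all segments joining two links of $F_i$. Since $F_i$ is sparse, the rays from the links in this direction are more than $50$ apart. If $s_i$ is large, we can therefore join the left face of each link to a black landing arc, and its right face to the paired white arc, using disjoint strips for different links. Each link then forms the base of its own pocket, and its forward trajectory is trapped there. This proves~\eqref{eqn::compare}.

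Finally, by independence,
\[\PP[H\cap\LA]\le\pi_{n_i}(s_i,s)\,\PP[H\cap\{N(s,M)\ge n_i\}]\prod_{j\ne i}\pi_{n_j}(s_j,M).\]
Dividing by~\eqref{eqn::compare} and using (P1) gives~\eqref{eqn::density}.
\end{proof}

In the next lemma, only one source $S$ varies. We write $n$ for its required number of trajectories, centre the boxes near it, and abbreviate the event to $\LA(S)$. We also write $\LI(S,R)=\LA(\Lambda_R;S)$ for the corresponding event in $\Lambda_R$ with no other source.

\begin{lemma}\label{lem::screen}
Suppose that the tails of $S$ lie in $\Lambda_r$, that $\Lambda_r\subset\Lambda_R\subset V$, and that the other sources have no tail in $\Lambda_R$. On the event $N(r,R)=n$, we have
\[\LA(S)=\LI(S,R)\cap\LA(\Lambda_r).\]
\end{lemma}
\begin{proof}
Since $\LA(S)\subset\LI(S,R)$, we may assume that $\LI(S,R)$ holds. Then $n$ disjoint pieces of trajectories run from $S$ to the outside of $\Lambda_R$. Each ends with an outward crossing of $\Lambda_R\setminus\Lambda_r$, so they account for all such crossings.

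Consider an open trajectory of $V$ that visits $\Lambda_r$. Its last exit from $\Lambda_r$ begins an outward crossing. Hence the trajectory came from $S$ to this exit without leaving $\Lambda_R$, and in particular without meeting another source. Replacing $S$ by $\Lambda_r$ therefore changes none of the numbers $N_j$.
\end{proof}

Fix an integer $L\ge2$. We say that a configuration has a \emph{bottleneck} at radius $t$ if
\[N(t/L,t)=N(t,Lt)=N(t/L,Lt)=n.\]
Suppose that the annulus $\Lambda_{Lt}\setminus\Lambda_{t/L}$ separates $S$ from the other sources and from the leads. Applying Lemma~\ref{lem::screen} to its inner part and then to its outer part, we find that
\begin{equation}\label{eqn::factor}
\LA(S)=\LI(S,t)\cap\LA(\Lambda_t)\qquad\text{whenever there is a bottleneck at }t.
\end{equation}
The first event on the right depends only on the nodes in $\Lambda_t$, and the second only on the nodes outside $\Lambda_t$.

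Given integers $s<M$, set
\[r_j=(64L^2)^js,\qquad t_j=8Lr_j.\]
From two configurations $\omega,\omega'$, we can form four by using either one inside $\Lambda_{t_j}$ and either one outside. Let $G_j$ be the event that all four have a bottleneck at $t_j$. Let $G$ be the union of the events $G_j$ over all $j\ge0$ with $r_{j+1}\le M$.

\begin{lemma}\label{lem::pattern}
For every $n$, there is an integer $L$ with the following property. If $\omega$ and $\omega'$ are independent samples of $\PP[\,\cdot\mid N(s,M)\ge n]$, then the probability of $G$ tends to $1$ as $s\to\infty$ and $M/s\to\infty$.
\end{lemma}

The proof is given in Appendix~\ref{app}.

\subsection{Proof of Theorem~\ref{thm::main}}\label{subsec::proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Let $a>0$ be small. Take smooth domains $D_i$ such that $B(z_i,a_i/2)\subset D_i\subset B(z_i,a_i)$ for some $a_i\le a$. For small $\delta$, the sets $D_i^\delta$ are mesoscopic sources.

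\medbreak\noindent\emph{Step 1: exchanging one source.}
Fix $i$, centre the boxes at $z_i^\delta$, and put $n=n_i$ and $s=\lceil a/\delta\rceil+2$. For each $j\ne i$, fix $S_j$ to be either $z_j^\delta+F_j$ or $D_j^\delta$. Let $\LA(S)$ be the event in $\Omega^\delta$ with $i$-th source $S$, and let
\[\LB(S)=\LA(z_i^\delta+\U^\delta;S).\]
Write $S^0=z_i^\delta+F_i$ and $S^1=D_i^\delta$. We claim that
\begin{equation}\label{eqn::cross}
\limsup_{\delta\to0}\left|\frac{\PP[\LA(S^0)]\,\PP[\LB(S^1)]}{\PP[\LA(S^1)]\,\PP[\LB(S^0)]}-1\right|\le\eps(a),
\end{equation}
where $\eps(a)\to0$ as $a\to0$, uniformly in the choice of the domains $D_j$.

For $(\omega,\omega')\in G$, let $j$ be the first index for which $G_j$ holds, and exchange the two configurations inside $\Lambda_{t_j}$. This operation preserves $G_j$. It also preserves each earlier event, because that event depends only on $\Lambda_{t_j}$ and is symmetric in $\omega,\omega'$. We thus obtain an involution of $G$ that preserves $\PP\otimes\PP$. By~\eqref{eqn::factor}, applied to both $\LA$ and $\LB$, it maps
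\[G\cap\big(\LA(S^0)\times\LB(S^1)\big)\quad\text{onto}\quad G\cap\big(\LA(S^1)\times\LB(S^0)\big).\]
These two events therefore have the same probability.

The event $G$ depends only on $\Lambda_M\setminus\Lambda_s$, and the bound~\eqref{eqn::density} holds for $\LB$ as well as for $\LA$. As $\delta\to0$, we have $s\to\infty$ and $M/s\to d/a$. By Lemma~\ref{lem::pattern}, the conditional probability of $G$ given either product event tends to $1$ when $\delta\to0$ and then $a\to0$. This proves~\eqref{eqn::cross}.

\medbreak\noindent\emph{Step 2: existence of the limit.}
Let $R_\delta$ be the ratio in~\eqref{eqn::limit}. Proposition~\ref{prop::identity} and~\eqref{eqn::compare} give $R_\delta\asymp1$. By Proposition~\ref{prop::scaling}, the limit
\[Q(\Omega;D_1,\ldots,D_k)=\lim_{\delta\to0}\frac{\PP[\LA(\Omega^\delta;D_1^\delta,\ldots,D_k^\delta)]}{\prod_i\PP[\LA(z_i^\delta+\U^\delta;D_i^\delta)]}\]
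exists. Apply~\eqref{eqn::cross} for $i=1,\ldots,k$ in turn, to obtain
\[(1-\eps(a))^k\,Q\le\liminf_{\delta\to0}R_\delta\le\limsup_{\delta\to0}R_\delta\le(1+\eps(a))^k\,Q.\]
The two middle terms do not depend on $a$. Hence $R_\delta$ converges, and
\begin{equation}\label{eqn::PhiQ}
\Phi_{n_1,\ldots,n_k}(\Omega;z_1,\ldots,z_k)=\lim_{a\to0}Q(\Omega;D_1,\ldots,D_k)\in(0,\infty).
\end{equation}
The right-hand side involves the sets $F_i$ only through the numbers $n_i$.

\medbreak\noindent\emph{Step 3: covariance.}
Take $k=1$, $z_1=0$, $\Omega=u^{-1}\U$ and $D_1=a\U$ in~\eqref{eqn::PhiQ}. It follows that $f_n(ua)/f_n(a)$ has a positive limit as $a\to0$, for every $u>0$. Taking Ces\`aro means of the logarithms along a geometric sequence, and comparing with~\eqref{eqn::fn}, we obtain
\begin{equation}\label{eqn::regular}
\lim_{a\to0}\frac{f_n(ua)}{f_n(a)}=u^{x_n}.
\end{equation}

Return to general $k$ and take $D_i=B(z_i,a)$. The set $\varphi(D_i)$ lies between two discs centred at $\varphi(z_i)$ with radii $|\varphi'(z_i)|\,a\,(1+o(1))$. Thus these sets can be used in~\eqref{eqn::PhiQ} for the domain $\varphi(\Omega)$.

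By Proposition~\ref{prop::scaling}, the numerators of $Q(\Omega;D_1,\ldots,D_k)$ and $Q(\varphi(\Omega);\varphi(D_1),\ldots,\varphi(D_k))$ have the same limit. The denominator of the first tends to $\prod_if_{n_i}(a)$. An event with a single source is increasing in that source. So, by~\eqref{eqn::regular}, the limit of the second denominator is
\[(1+o(1))\prod_i|\varphi'(z_i)|^{x_{n_i}}f_{n_i}(a)\qquad\text{as }a\to0.\]
This proves~\eqref{eqn::cov}.

Finally, \eqref{eqn::limit} and~\eqref{eqn::cov} with $\Omega=2\U$ give $w_F(\delta/2)/w_F(\delta)\to2^{-x_n}$. By~\eqref{eqn::identity}, the function $w_F$ is monotone for small $\delta$, and~\eqref{eqn::exponent} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor::transport}]
By~\eqref{eqn::fcs}, the average in question is the expectation of $\binom{N_1}{n}$ for the source $D^\delta$ in $\Omega^\delta$. Each trajectory counted by $N_1$ contains an outward crossing of one of finitely many square annuli of ratio $2$ placed along $\partial D$. In such an annulus, $m$ outward crossings give $m$ disjoint black arms. The RSW estimates and the BK inequality therefore show that $N_1$ has an exponential tail, uniformly in $\delta$. The conclusion follows from Proposition~\ref{prop::scaling}.
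\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem::pattern}}\label{app}

We first prove a gluing estimate, by the standard construction at the tips of explored interfaces (compare~\cite[Section~3]{GPS}). We then use it to insert the event $G_j$ at a typical scale.

\begin{lemma}\label{lem::glue}
For every $n$ and $\eps>0$, there is $c>0$ such that the following holds for all large $r$. Let $s\le r$ and $M\ge8r$, and let $\zeta$ be a configuration on the complement of $\Lambda_{8r}\setminus\Lambda_r$. If
\[\PP[N(s,2r)\ge n\mid\zeta]\ge\eps\quad\text{and}\quad\PP[N(4r,M)\ge n\mid\zeta]\ge\eps,\]
then $\PP[N(s,M)\ge n\mid\zeta]\ge c$.
\end{lemma}
\begin{proof}
Reveal all trajectories that leave or enter $\Lambda_s$, following them forwards or backwards until they return to $\Lambda_s$ or leave $\Lambda_{2r}$. Do the same from the boundary of $\Lambda_M$, stopping at $\Lambda_{4r}$. The links at which the revealed trajectories reach the boundaries of $\Lambda_{2r}$ and $\Lambda_{4r}$ are called inner and outer tips.

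Given $\zeta$, the two explorations are independent. By (P3), there is $\eta=\eta(\eps)>0$ such that, with probability at least $\eps^2/4$, each exploration has at least $2n$ tips, and all tips are at distance at least $\eta r$ from each other and from the corners. Fix such an outcome.

The inner tips divide the boundary of $\Lambda_{2r}$ into arcs. Each arc borders one component of the complement of the revealed trajectories in $\Lambda_{2r}\setminus\Lambda_s$. Consecutive links across the boundary of $\Lambda_s$ have opposite directions. Hence all trajectories bounding this component face it with the same colour, and we give this colour to the arc. The colours of the arcs alternate. The outer arcs are coloured in the same way.

Choose $2n$ consecutive inner arcs and $2n$ consecutive outer arcs with matching colours. For each chosen arc, draw on the explored side a half-annulus of radii $\eta r/8$ and $\eta r/4$, centred at the clockwise end of the arc. One of its two feet lies on the arc. Join the feet on matching arcs by disjoint corridors in $\Lambda_{4r}\setminus\Lambda_{2r}$. This produces $2n$ disjoint tubes, whose lengths and widths are comparable to $r$ with constants depending only on $\eta$ and $n$.

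Take an independent configuration $\tilde\omega$ on $\Lambda_{8r}\setminus\Lambda_r$, and use it at the unrevealed nodes. By the RSW estimates and the FKG inequality, with probability at least $c(\eta,n)>0$, each tube is crossed from end to end by a path of $\tilde\omega$ having the colour of its arcs.

Follow such a path from the corridor towards the inner end of its tube. It goes around a tip, so it must meet a revealed node. At the first such node, its current face borders a revealed trajectory, since every revealed trajectory it can meet faces it with its own colour. The path can then be continued along this trajectory to $\Lambda_s$. The same applies at the outer end.

We obtain $2n$ paths of alternating colours across $\Lambda_M\setminus\Lambda_s$. Paths of opposite colours cannot cross, so these are disjoint arms, and $N(s,M)\ge n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::pattern}]
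Write $\LJ=\{N(s,M)\ge n\}$. Fix $j$ with $r_{j+1}\le M$ and put $r=r_j$. We call $\Lambda_{64L^2r}\setminus\Lambda_r$ the \emph{block} and $\Lambda_{8L^2r}\setminus\Lambda_{8r}$ its \emph{core}.

We first choose $L$. Let
\[H=\{N(4r,16L^2r)\ge n\}\cap\{N(8r,8Lr)=N(8Lr,8L^2r)=n\}.\]
By independence,
\[\PP[H]\ge\pi_n(4r,16L^2r)-\pi_{n+1}(8r,8Lr)\,\pi_n(8Lr,8L^2r)-\pi_n(8r,8Lr)\,\pi_{n+1}(8Lr,8L^2r).\]
Since $x_{n+1}>x_n$, it follows from~\eqref{eqn::squares} that there are $L$ and $c_0>0$ such that $\PP[H]\ge2c_0$ for all large $r$.

Let $\LC$ be the set of core configurations $\xi$ with $\PP[H\mid\xi]\ge c_0$. Then $\PP[\LC]\ge c_0$, and every $\xi\in\LC$ has a bottleneck at $t_j=8Lr$. Split a core configuration into its parts $\alpha$ inside $\Lambda_{t_j}$ and $\beta$ outside. For two independent cores, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eqn::box}
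\PP\otimes\PP\big[(\alpha,\beta),(\alpha,\beta'),(\alpha',\beta),(\alpha',\beta')\in\LC\big]\ge\PP[\LC]^4\ge c_0^4.
\end{equation}
The event in~\eqref{eqn::box} is contained in $G_j$.

Next, fix $\eps\in(0,c_0)$. Call a configuration $\zeta$ outside the block \emph{good} if $\PP[\LJ\mid\zeta]\ge\eps$. This conditional probability vanishes unless $N(s,r_j)\ge n$ and $N(r_{j+1},M)\ge n$. By (P1),
\begin{equation}\label{eqn::good}
\PP[\zeta\text{ is not good}\mid\LJ]\le\eps\,\frac{\pi_n(s,r_j)\,\pi_n(r_{j+1},M)}{\pi_n(s,M)}\le C\eps,
\end{equation}
where $C$ depends only on $n$ and $L$.

Suppose that $\zeta$ is good and $\xi\in\LC$. Given $(\zeta,\xi)$, each of the four events
\[N(s,2r)\ge n,\qquad N(4r,8L^2r)\ge n,\qquad N(8r,16L^2r)\ge n,\qquad N(32L^2r,M)\ge n\]
has probability at least $\eps$. Apply Lemma~\ref{lem::glue} in the two annuli that form the block minus its core. For large $s$, it shows that each of the events
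\[N(s,8L^2r)\ge n\qquad\text{and}\qquad N(8r,M)\ge n\]
has conditional probability at least $c=c(\eps)$. These two events are conditionally independent. The core has exactly $n$ outward crossings, so together they imply $\LJ$, by Lemma~\ref{lem::screen}. Thus $\PP[\LJ\mid\zeta,\xi]\ge c^2$.

Let $\mathbb Q$ be the law of two independent samples of $\PP[\,\cdot\mid\LJ]$. The last bound and~\eqref{eqn::box} show that, whenever $\zeta$ and $\zeta'$ are both good,
\[\mathbb Q[G_j\mid\zeta,\zeta']\ge\PP\otimes\PP\big[G_j\cap(\LJ\times\LJ)\mid\zeta,\zeta'\big]\ge c_0^4c^4=:c_1.\]
Let $B_j$ be the event that none of $G_0,\ldots,G_{j-1}$ occurs. It is determined by $(\zeta,\zeta')$. Together with~\eqref{eqn::good}, this gives
\[\mathbb Q[B_{j+1}]\le\mathbb Q[B_j]-c_1\big(\mathbb Q[B_j]-2C\eps\big).\]
If $K$ is the number of blocks, then
\[\mathbb Q[G^c]=\mathbb Q[B_K]\le2C\eps+(1-c_1)^K.\]
As $M/s\to\infty$, we have $K\to\infty$. Since $\eps$ was arbitrary, the lemma follows.
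\end{proof}

\end{document}
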